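\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pv}[2]{|\!|\!|#1|\!|\!|_{p\text{-var},#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp Lyapunov criteria for rough systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
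We determine when a classical Lyapunov function $V$ of the drift $f$ guarantees a global random pullback attractor under bounded multiplicative rough noise. Suppose that $V$ is dissipated at rate $V^k$, $k\ge1$, and that $\|f\|\lesssim V^a$, $\|Df\|\lesssim V^b$ with $b\le a\le b+1$. For fractional Brownian noise with Hurst index $H\in(\frac14,1)$, all such systems have an attractor if and only if $(1-H)b+(\frac12-H)_+(a-b)<k$. For a general $p$-rough noise, we extend the theorem of Duc and Jost by allowing the perturbations in the definition of a strong Lyapunov function to shrink like $V^{-\kappa}$ with $\kappa<1/(p-1)$. This threshold is optimal. The attractors are upper semi-continuous in the noise intensity. As an application, the Lorenz system has a random attractor for every $H>\frac14$ and every smooth diffusion coefficient that is bounded together with its derivatives. We also show that this system has no strong Lyapunov function, and that suitable $p$-rough paths make it explode as soon as $p>2$.
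\end{abstract}

\section{Introduction}

The long-time behaviour of an ordinary differential equation
\begin{equation}\label{ode}
\dot y_t=f(y_t),\qquad y_t\in\R^d,
\end{equation}
can often be read off from one inequality. If a coercive function $V$ satisfies
\begin{equation}\label{classical}
\langle\nabla V(y),f(y)\rangle\le d_1-d_2V(y),\qquad\forall y\in\R^d,
\end{equation}
with $d_2>0$, then all solutions are global and approach a compact attractor. We ask how much of this survives in the rough differential equation
\begin{equation}\label{rde}
dy_t=f(y_t)\,dt+g(y_t)\,d\bx_t,
\end{equation}
where $g$ is bounded and $\bx$ is a realization of a random rough path over $\R^m$. For Brownian noise, It\^o's formula bounds $\E V(y_t)$ for each initial value. A pullback attractor needs more, since all initial values must be controlled along the same realization. For a fractional Brownian motion even the first step is unavailable.

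Fix $p\ge1$. We work under the following assumptions; the terminology is recalled in Appendix \ref{app:rough}.

\medskip
\noindent(${\bf H}_f$) The drift $f:\R^d\to\R^d$ is locally Lipschitz continuous.

\smallskip
\noindent(${\bf H}_g$) $g\in C_b^{n_p}(\R^d,\R^{d\times m})$, where $n_p:=\max\{3,\lfloor p\rfloor+1\}$. Its norm in this space is $C_g$.

\smallskip
\noindent(${\bf H}_X$) The noise is a random $p$-rough path with stationary increments and $\E\log^+\pv{\bx}{[0,1]}<\infty$.
\medskip

Let $\phi_{t,s}$ be the flow of \eqref{rde} without drift. The Doss--Sussmann transformation $y_t=\phi_{t,s}(z_t)$ (see \cite{Sus,RS,Duc22}) turns \eqref{rde} into
\begin{equation}\label{DS}
\dot z_t=[D\phi_{t,s}(z_t)]^{-1}f(y_t)=(I+\psi_t)f(z_t+\eta_t),\qquad z_s=y_s,
\end{equation}
where $\eta_t:=y_t-z_t$ and $\psi_t$ are small as long as the noise on $[s,t]$ is small. This led Duc and Jost \cite{DJ} to call $V$ a \emph{strong Lyapunov function} if, for some $\lambda,\delta>0$,
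\begin{equation}\label{strong0}
\sup_{\|\psi\|,\|\eta\|\le\lambda}\langle\nabla V(z),(I+\psi)f(z+\eta)\rangle\le C_\lambda-\delta V(z),\qquad\forall z\in\R^d.
\end{equation}
For $2<p<3$ they prove that \eqref{strong0} yields global solutions and a pullback attractor which is upper semi-continuous in the noise intensity \cite[Theorems 9, 15, 17]{DJ}. Tamed numerical schemes are studied under the same condition in \cite{Duc26}. Taking $\eta=0$ and the worst $\psi$ in \eqref{strong0} gives $\langle\nabla V,f\rangle+\lambda\|\nabla V\|\|f\|\le C_\lambda-\delta V$. So the condition excludes motion along the level sets of $V$ that is much faster than the dissipation. The Lorenz system has such motion. It is treated in \cite{DJ} only for additive and scalar affine noise (see also \cite{Sch}), and the construction of a strong Lyapunov function for it is left open \cite[Remark 7]{DJ}.

Other pathwise results mostly use the Euclidean norm in place of $V$. Riedel and Scheutzow \cite{RS} exclude explosion if the outward and tangential parts of $f$ grow linearly, and a superlinear damping term is treated in \cite{BCMW}. Li and Ying \cite{LY} consider $\alpha$-H\"older noise and drifts of linear outward growth. They allow $\|f(y)\|\lesssim1+\|y\|^a$ with $a<1+\alpha/2$ if $\alpha\in(\frac13,\frac12]$, and with $a<1+\alpha$ if $\alpha>\frac12$. They also admit unbounded $g$, and Ying \cite{Ying} extends their criterion to branched rough paths. These ranges do not contain quadratic drifts. For Brownian noise one can go further by estimating moments of the derivative flow, which covers dissipative drifts whose derivative grows quadratically \cite{Li,CHJ}; attractors for Brownian flows are obtained by chaining in \cite{DSch}. In the negative direction, fast rotation leads to explosion for special driving paths \cite{CHJ,LY}, and strong shear can destroy the global flow under additive Brownian noise \cite{CES}.

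Our first result is pathwise. We replace $\lambda$ in \eqref{strong0} by $\lambda V(z)^{-\kappa}$. Theorem \ref{thm:pathwise} gives global solutions for $\kappa(p-1)\le1$ and the attractor for $\kappa(p-1)<1$; the case $\kappa=0$ is that of \cite{DJ}. For $\kappa(p-1)>1$ solutions may explode (Corollary \ref{cor:kappa}). In terms of the growth of $f$, this raises the exponents of \cite{LY} for bounded $g$ to the optimal value $1/(1-\alpha)$.

Our main result uses the randomness of the noise and needs only a classical Lyapunov function. Suppose that $\langle\nabla V,f\rangle\le d_1-d_2V^k$, $\|f\|\lesssim V^a$ and $\|Df\|\lesssim V^b$, where $k\ge1$ and $b\le a\le b+1$. Let the noise be a fractional Brownian motion with any Hurst index $H>\frac14$, which is the whole range in which the canonical rough path lift exists \cite{CQ}. Put
\begin{equation}\label{gamma}
\gamma=\gamma(H,a,b):=(1-H)\,b+\big(\tfrac12-H\big)_+(a-b).
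\end{equation}
Then \emph{all such systems have a random pullback attractor if and only if $\gamma<k$} (Theorem \ref{thm:fbm} and Corollary \ref{cor:iff}). For the Lorenz system $(a,b,k)=(2,1,1)$, and the condition reads exactly $H>\frac14$. For $H<\frac12$ this conclusion is out of reach of estimates that use only the regularity of the path. Indeed, Theorem \ref{thm:lorenz} shows that the Lorenz system explodes for some $p$-rough paths once $p>2$. In particular, the strong Lyapunov function asked for in \cite{DJ} does not exist.

The exponent $\gamma$ arises as follows. At the level $V\approx R$, the drift moves a point by a unit distance in time $h=R^{-a}$ and separates nearby points in time $\tau=R^{-b}$. During a time $\tau$ the noise contributes a Wiener integral whose integrand oscillates on the scale $h$, and such an integral has size $R^\gamma\tau$. We show that no solution is displaced by much more than this, and that in a chaotic system a well-chosen solution is displaced outwards by this much at every step.

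The pathwise proof is the argument of \cite{DJ}, with the greedy times of \cite{CLL}, run at a tolerance adapted to the solution. The probabilistic proof combines a union bound over deterministic curves, in the spirit of Davie \cite{Davie}, with a discrete form of nonlinear Young integration \cite{CG}. The chaotic orbits in the counterexample come from the anti-integrable limit of \cite{AA}. We do not treat unbounded $g$, numerical attractors, or the effect of small noise in the borderline cases $\gamma=k$ and $\kappa(p-1)=1$.

\section{Lyapunov functions}

All Lyapunov functions in this paper satisfy the following condition.

\medskip
\noindent(${\bf H}_V$) $V\in C^1(\R^d,[1,\infty))$, and there are constants $L_V,C_V,n_V>0$ such that
\[
\|\nabla V(z)\|\le L_V,\qquad\|z\|\le C_VV(z)^{n_V},\qquad\forall z\in\R^d.
\]
In particular,
\begin{equation}\label{slow}
V(z')\le(1+L_V)V(z)\quad\text{whenever }\|z-z'\|\le1.
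\end{equation}
We call such a $V$ a \emph{strong Lyapunov function of order $\kappa\ge0$ and rate $\delta\in\R$} if there are $\lambda\in(0,1)$ and $C_\lambda\ge0$ with
\begin{equation}\label{strong}
\sup_{\|\psi\|,\|\eta\|\le\lambda V(z)^{-\kappa}}\langle\nabla V(z),(I+\psi)f(z+\eta)\rangle\le C_\lambda-\delta V(z),\qquad\forall z\in\R^d.
\end{equation}
Here $\psi\in\R^{d\times d}$ and $\eta\in\R^d$. The condition becomes weaker as $\kappa$ increases.

\begin{remark}
If $V$ is a strong Lyapunov function in the sense of \cite{DJ}, then $V+1$ is one of order $0$. Indeed, \cite{DJ} assumes $\|z\|\le F(V(z))$ for an increasing $F$ such that $\limsup_{t\to\infty}t^{-1}\log F(e^{\epsilon t})\to0$ as $\epsilon\to0$. This upper limit equals $\epsilon\limsup_{u\to\infty}\log F(u)/\log u$, so $F$ grows polynomially.
\end{remark}

\subsection{Drifts of polynomial growth}

A classical Lyapunov function with Lipschitz gradient is strong of some order whenever the drift grows polynomially.

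\begin{theorem}\label{thm:order}
Let $V$ satisfy $({\bf H}_V)$ and \eqref{classical} with $d_2\in\R$, and let $\nabla V$ be globally Lipschitz continuous. If $\|f\|\le C_fV^a$ with $a\ge1$, then $V$ is a strong Lyapunov function of order $a-1$ and of any rate $\delta<d_2$.
\end{theorem}

\begin{proof}
Let $L'$ be the Lipschitz constant of $\nabla V$, and let $\|\psi\|,\|\eta\|\le\lambda V(z)^{1-a}$. By \eqref{slow},
\begin{align*}
\langle\nabla V(z),(I+\psi)f(z+\eta)\rangle
&\le\langle\nabla V(z+\eta),f(z+\eta)\rangle+(L'\|\eta\|+L_V\|\psi\|)\|f(z+\eta)\|\\
&\le d_1+|d_2|L_V-d_2V(z)+\lambda(L'+L_V)C_f(1+L_V)^aV(z).
\end{align*}
Now take $\lambda$ small.
\end{proof}

Let $0\le b\le a\le b+1$ and $k\ge1$. We say that $f$ is of \emph{type $(a,b,k)$} if there are a function $V$ satisfying (${\bf H}_V$) and constants $d_1,d_2,C_f>0$ such that, for all $z$ and all $z'$ with $\|z-z'\|\le1$,
\begin{gather}
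\langle\nabla V(z),f(z)\rangle\le d_1-d_2V(z)^k,\label{diss}\\
\|f(z)\|\le C_fV(z)^a,\qquad\|f(z)-f(z')\|\le C_fV(z)^b\|z-z'\|.\label{growth}
\end{gather}
For $k=1$, \eqref{diss} is the classical condition \eqref{classical}. If $V$ is comparable to $1+\|z\|$, the second bound in \eqref{growth} implies the first with $a=b+1$. Since $(\frac12-H)_+<H$ for $H>\frac14$, we have
\begin{equation}\label{gammab}
\gamma(H,a,b)<\max\{b,1\}\qquad\text{for }H>\tfrac14.
\end{equation}

\subsection{Quadratic drifts}

\begin{example}[Lorenz system]\label{ex:quad}
Let $f(y)=Q(y,y)+Ay+f(0)$, where $Q$ is bilinear, $\langle Q(y,y),y\rangle=0$, and $\langle Ay,y\rangle<0$ for $y\ne0$. With $V(y)=(1+\|y\|^2)^{1/2}$, this drift is of type $(2,1,1)$. By Theorem \ref{thm:order}, $V$ is a strong Lyapunov function of order $1$ and positive rate. Galerkin truncations of the Navier--Stokes equations have this form. So does the Lorenz system
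\begin{equation}\label{lorenz}
\dot y_1=\sigma(y_2-y_1),\qquad\dot y_2=y_1(\rho-y_3)-y_2,\qquad\dot y_3=y_1y_2-\beta y_3
\end{equation}
with $\sigma,\rho,\beta>0$, in the coordinates $(y_1,y_2,y_3-\sigma-\rho)$.
\end{example}

\section{Asymptotic dynamics and pullback attractors}

To include the dependence on the noise intensity, we consider the family
\begin{equation}\label{family}
dy_t=f(y_t)\,dt+\eps g(y_t)\,d\bx_t,\qquad\eps\in[0,1].
\end{equation}
Write $\Phi_t$ for the semiflow of \eqref{ode}, $d_H(\cdot|\cdot)$ for the Hausdorff semi-distance, and $|D|:=\sup_{z\in D}\|z\|$. We aim at the following conclusion.

\medskip
\noindent({\bf A}) On a $\theta$-invariant set of full measure and for all $\eps\in[0,1]$, the solutions of \eqref{family} exist for all positive times and generate a continuous random dynamical system $\varphi^\eps$ with a global pullback attractor $\cA^\eps$. Moreover $d_H(\cA^\eps(\omega)|\cA^0)\to0$ as $\eps\to0$, where $\cA^0$ is the global attractor of \eqref{ode}.
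\medskip

We say that ({\bf A}) holds \emph{with moments} if, in addition, $|\cA^\eps|$ has moments of all orders and the convergence also holds in every $L^r$, $r<\infty$. Both existence theorems below rest on the observation that the noise may contribute any error that is sublinear in $V$.

\begin{proposition}\label{prop:attr}
Assume $({\bf H}_f)$, $({\bf H}_g)$, $({\bf H}_X)$, $({\bf H}_V)$, and fix $\delta>0$ and $\mu\in[0,1)$. Let $\Xi(\omega)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{sublinear}
V(y_t)\le e^{-\delta(t-s)}V(y_s)+\Xi(\omega)\max_{v\in[s,t]}V(y_v)^\mu
\end{equation}
for all $\eps\in[0,1]$, all $[s,t]\subset[0,1]$ and all solutions $y$ of \eqref{family} on $[s,t]$. If $\E\log^+\Xi<\infty$, then $({\bf A})$ holds. If $\Xi$ has moments of all orders, then $({\bf A})$ holds with moments.
\end{proposition}

\begin{proof}
By the continuity of solutions in $\omega$, the function $\Xi$ is lower semi-continuous and hence measurable. Splitting intervals at time $1$ gives $\Xi(\theta_t\omega)\le\Xi(\omega)+\Xi(\theta_1\omega)$ for $t\in[0,1]$. Therefore
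\[
\Omega_0:=\big\{\omega:\ \Xi(\theta_n\omega)<\infty\ \forall n\in\Z,\ \ |n|^{-1}\log^+\Xi(\theta_n\omega)\to0\text{ as }|n|\to\infty\big\}
\]
is invariant under all $\theta_t$, $t\in\R$. It has full measure by the Borel--Cantelli lemma. Let $\omega\in\Omega_0$.

The maximum $M$ of $V(y)$ on $[s,t]$ satisfies $M\le V(y_s)+\Xi M^\mu$. By Young's inequality, $\Xi M^\mu\le\epsilon M+C_\epsilon\Xi^{1/(1-\mu)}$ for every $\epsilon>0$. Hence, with $\Gamma:=C\,\Xi^{1/(1-\mu)}$ and a suitable constant $C$,
\[
M\le2V(y_s)+\Gamma(\omega),\qquad V(y_1)\le e^{-\delta/2}V(y_0)+\Gamma(\omega).
\]
The first inequality excludes explosion, and the cocycle property follows from uniqueness. Use the first inequality on $[-t,-\lfloor t\rfloor]$ and the second on the remaining unit intervals of $[-t,0]$. This gives
\[
V\big(\varphi^\eps(t,\theta_{-t}\omega)z\big)\le2e^{-\delta\lfloor t\rfloor/2}V(z)+\bar R(\omega),\qquad
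\bar R(\omega):=\sum_{j\ge1}e^{-\delta(j-1)/2}\Gamma(\theta_{-j}\omega).
\]
On $\Omega_0$ the function $t\mapsto\Gamma(\theta_t\omega)$ is locally bounded and grows subexponentially, so the same is true for $\bar R$. By (${\bf H}_V$), the set $\cB(\omega):=\{V\le\bar R(\omega)+1\}$ is compact and tempered, and it absorbs all tempered sets. Thus the attractor $\cA^\eps\subset\cB$ exists \cite{CF,FS}.

By invariance, $\cA^\eps(\omega)\subset\varphi^\eps(T,\theta_{-T}\omega)\cB(\theta_{-T}\omega)$. For fixed $T$, we have $\varphi^\eps(T,\theta_{-T}\omega)\to\Phi_T$ uniformly on compact sets as $\eps\to0$. Hence
\[
\limsup_{\eps\to0}d_H(\cA^\eps(\omega)|\cA^0)\le d_H\big(\Phi_T\cB(\theta_{-T}\omega)\,|\,\cA^0\big).
\]
The right side tends to zero as $T\to\infty$, because $\cA^0$ attracts tempered sets under $\varphi^0=\Phi$. Finally, if $\Xi$ has all moments, then so do $\bar R$ and $|\cB|$, by Minkowski's inequality. Dominated convergence gives the last claim.
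\end{proof}

\subsection{General rough noise}

\begin{theorem}\label{thm:pathwise}
Assume $({\bf H}_f)$ and $({\bf H}_g)$. Let $V$ be a strong Lyapunov function of order $\kappa$ and rate $\delta$, and put $\mu:=\kappa(p-1)$.

(i) If $\mu\le1$, then for every $p$-rough path and every initial value, \eqref{rde} has a unique global solution. For $[s,t]\subset[0,1]$,
\begin{equation}\label{pathest}
V(y_t)\le e^{-\delta(t-s)}V(y_s)+C+C\pv{\bx}{[s,t]}^p\max_{v\in[s,t]}V(y_v)^\mu,
\end{equation}
where $C$ does not depend on $\bx$ or $y$, and depends on $g$ only through an upper bound for $C_g$.

(ii) If $\mu<1$, $\delta>0$ and $({\bf H}_X)$ holds, then $({\bf A})$ holds. It holds with moments if $\pv{\bx}{[0,1]}$ has moments of all orders.
\end{theorem}

\begin{proof}
Let $y$ be a solution on $[s,t]$. Put $M:=\max_{[s,t]}V(y)$ and $\bar\lambda:=\lambda(M+L_V)^{-\kappa}$, and let $C_0$ be the constant in \eqref{euler1}. Cut $[s,t]$ at the successive times $t_i$ at which $\pv{\bx}{[t_{i-1},t_i]}$ reaches $\bar\lambda/C_0$. By superadditivity there are at most $1+(C_0/\bar\lambda)^p\pv{\bx}{[s,t]}^p$ pieces.

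On a piece $[t_i,t_{i+1}]$ use \eqref{DS} with initial time $t_i$. By \eqref{euler1}, $\|\psi_v\|,\|\eta_v\|\le\bar\lambda\le1$. Hence $V(z_v)\le M+L_V$, and so $\bar\lambda\le\lambda V(z_v)^{-\kappa}$. Therefore \eqref{strong} gives $\frac{d}{dv}V(z_v)\le C_\lambda-\delta V(z_v)$, and
\[
V(y_{t_{i+1}})\le e^{-\delta(t_{i+1}-t_i)}V(y_{t_i})+e^{|\delta|}C_\lambda(t_{i+1}-t_i)+L_V\bar\lambda.
\]
Iterating over the pieces and using $\bar\lambda^{1-p}\le CM^\mu$, we obtain \eqref{pathest}.

On an interval with $C\pv{\bx}{[s,t]}^p\le\frac12$, estimate \eqref{pathest} and $\mu\le1$ give $M\le2e^{|\delta|}V(y_s)+2C$. Finitely many such intervals cover any bounded time interval, so there is no explosion. For (ii), note that \eqref{pathest} gives $\Xi\le C+C\pv{\bx}{[0,1]}^p$, and apply Proposition \ref{prop:attr}.
\end{proof}

\begin{remark}
The bound on $\Xi$ is uniform in $g$, so the same proof gives upper semi-continuity along any family of coefficients with $C_g\to0$, as in \cite{DJ}. Under the hypotheses of Theorem \ref{thm:order}, solutions are global if $a\le p/(p-1)$. The attractor exists if $d_2>0$ and $a<p/(p-1)$. No bound on the derivative of $f$ is needed here.
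\end{remark}

\subsection{Fractional Brownian noise}

In this subsection $\bx=\bB$ is the canonical lift of an $m$-dimensional fractional Brownian motion $B$ with Hurst index $H\in(\frac14,1)$, and $p\in(1/H,4)$. Thus (${\bf H}_g$) asks for $g\in C_b^3$ if $H>\frac13$ (take $p<3$), and for $g\in C_b^4$ otherwise.

\begin{theorem}\label{thm:fbm}
Assume $({\bf H}_g)$, and let $f$ be of type $(a,b,k)$. If $\gamma(H,a,b)<k$, then $({\bf A})$ holds with moments.
\end{theorem}

The only Gaussian estimate needed is the following one, proved in Appendix \ref{app:proofs}. It holds for every $H\in(0,1)$.

\begin{lemma}\label{lem:var}
Let $B$ be scalar, $J$ a compact interval and $0<h\le|J|$. If $F\in C^1(J)$ is deterministic with $|F|\le1$ and $|F'|\le1/h$, then
\[
\Var\int_JF\,dB\le C_H\,|J|\max\{h^{2H-1},|J|^{2H-1}\}.
\]
\end{lemma}

The next lemma is deterministic. It shows that integrals along a solution of \eqref{ode} control the distance to the solution of \eqref{rde}. The iterated integrals of the noise enter only on the shortest time scale $h$.

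\begin{lemma}\label{lem:track}
There are constants $c_*\in(0,\frac12]$ and $C_*\ge1$, depending only on $p,d,m$ and an upper bound for $C_g$, with the following property. Let $\tau=2^nh$ with an integer $n\ge0$, let $\xi$ solve \eqref{ode} on $[0,\tau]$, and call the points of $h\Z\cap[0,\tau]$ grid points. Suppose that, for some $\Lambda>0$:
\begin{itemize}
\item[(a)] $\|f(z)\|\le1/h$ and $\|f(z)-f(\xi_t)\|\le c_*\tau^{-1}\|z-\xi_t\|$ whenever $t\in[0,\tau]$ and $\|z-\xi_t\|\le1$;
\item[(b)] $\pv{\bx}{[s,s+h]}\le\Lambda h^{1/2}$ for all grid points $s<\tau$;
\item[(c)] the Riemann--Stieltjes integrals $W_{s,t}(u):=\int_s^tg(\xi_v+u)\,dx_v$ satisfy
\[
\|W_{s,t}(u)\|+\|DW_{s,t}(u)\|\le\Lambda(t-s)^{1/2}
\]
for all grid points $s<t$ and all $\|u\|\le1$;
\item[(d)] $(n+1)\Lambda\tau^{1/2}\le c_*$.
\end{itemize}
Then the solution of \eqref{rde} with $y_0=\xi_0$ exists on $[0,\tau]$, and $\max_{[0,\tau]}\|y-\xi\|\le C_*\Lambda\tau^{1/2}$.
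\end{lemma}

\begin{proof}
Put $u:=y-\xi$. Let $T\le\tau$ be such that $y$ exists on $[0,T]$ and $U:=\max_{[0,T]}\|u\|\le1$. By continuity, it suffices to show $U\le C_*\Lambda\tau^{1/2}\le\frac12$. Write $\varrho:=\Lambda h^{1/2}$, $L:=c_*/\tau$ and $E_{s,t}:=u_t-u_s-W_{s,t}(u_s)$. We take $c_*\le1/C_0$, so that \eqref{euler1} and \eqref{euler2} apply on each cell of the grid. The constants below do not depend on $c_*$.

{\bf Step 1: one cell.} Let $s$ be a grid point and $s\le t\le\min\{s+h,T\}$. Write $y_v=\phi_{v,s}(z_v)$, $\zeta_v:=\xi_v+u_s$ and $G_v(z):=g(z)(x_v-x_s)$. The map $G_v$ and its first two derivatives are $O(\varrho)$. By \eqref{DS}, \eqref{euler2} and (a),
\[
y_t=z_t+G_t(z_t)+O(\varrho^2),\qquad\dot z_v=f(y_v)-DG_v(z_v)f(y_v)+O(\varrho^2/h).
\]
Integration by parts gives
\[
W_{s,t}(u_s)=G_t(\zeta_t)-\int_s^tDG_v(\zeta_v)f(\xi_v)\,dv=O(\varrho).
\]
Since $z_s=\zeta_s$ and $\|f(y_v)-f(\xi_v)\|\le LU$, we have $\|z_v-\zeta_v\|=O(\varrho+LUh)$. Subtracting,
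\begin{align*}
E_{s,t}={}&G_t(z_t)-G_t(\zeta_t)+\int_s^t\big(I-DG_v(\zeta_v)\big)\big(f(y_v)-f(\xi_v)\big)\,dv\\
&-\int_s^t\big(DG_v(z_v)-DG_v(\zeta_v)\big)f(y_v)\,dv+O(\varrho^2).
\end{align*}
Consequently,
\begin{equation}\label{cell}
\|E_{s,t}\|\le Ch(\Lambda^2+LU),\qquad\|u_t-u_s\|\le C(\varrho+LUh).
\end{equation}

{\bf Step 2: bisection.} Let $M$ be the maximum of $\|u_t-u_s\|(t-s)^{-1/2}$ over grid points $s<t\le T$, with $M=0$ if $T<h$. For grid points $s<r<t\le T$,
\[
E_{s,t}-E_{s,r}-E_{r,t}=W_{r,t}(u_r)-W_{r,t}(u_s),
\]
and by (c) the right side has norm at most $\Lambda M(t-s)$. Bisect $[s,t]$ repeatedly, each time at a grid point nearest to the midpoint. After at most $n$ generations only single cells remain, and each generation costs at most $\Lambda M(t-s)$. With \eqref{cell} we get
\[
\|E_{s,t}\|\le(t-s)\big(C\Lambda^2+CLU+n\Lambda M\big).
\]
By (c), it follows that $M\le\Lambda+\tau^{1/2}(C\Lambda^2+CLU+n\Lambda M)$. By (d), this gives $\tau^{1/2}M\le C(\Lambda\tau^{1/2}+c_*U)$. Since $u_0=0$, the second bound in \eqref{cell} now yields $U\le C_1(\Lambda\tau^{1/2}+c_*U)$ for some $C_1\ge1$. Take $c_*\le1/(4C_1)$ and $C_*:=2C_1$.
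\end{proof}

We now verify these hypotheses simultaneously for all initial times and values.

\begin{proposition}\label{prop:track}
Assume $({\bf H}_g)$, $({\bf H}_V)$, $\langle\nabla V,f\rangle\le d_1V$ with $d_1\ge0$, and \eqref{growth} with $1\le b\le a\le b+1$. Let $\gamma<\gamma'<b$. There are numbers $\tau_R\in(0,R^{-b}]$ for $R\in\{1,2,4,\dots\}$, and a random power of two $R_0$ with moments of all orders, such that almost surely the following holds. If $R\ge R_0$, $s\in[0,1]$, $\eps\in[0,1]$ and $V(z)\le R$, then the solution of \eqref{family} with $y_s=z$ exists on $[s,s+\tau_R]$, and
\begin{equation}\label{track}
\|y_{s+t}-\Phi_tz\|\le R^{\gamma'}\tau_R\le1,\qquad\forall t\in[0,\tau_R].
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ and $\tau=\tau_R$ be the largest numbers of the form $2^{-j}$ that do not exceed $c_0R^{-a}$ and $c_0R^{-b}$, respectively. We have $V(\Phi_tz)\le e^{d_1}R$ for $t\le1$. By \eqref{slow} and \eqref{growth}, we can therefore fix $c_0\in(0,1]$ so that (a) holds for $\xi_t=\Phi_tz$ whenever $V(z)\le R$. Put $\Lambda:=R^{\gamma'}\tau^{1/2}/C_*$. Then (d) holds for large $R$, since its left side is $O(R^{\gamma'-b}\log R)$. By the definition \eqref{gamma} of $\gamma$,
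\begin{equation}\label{gap}
\max\{h^{H-1/2},\tau^{H-1/2}\}\le CR^{\gamma-b/2}\le C'R^{\gamma-\gamma'}\Lambda.
\end{equation}
Call a family of events \emph{negligible} if their probabilities decay faster than any power of $R$. We show that, outside negligible events, (b) and (c) hold for the shifted path $\theta_s\bB$, for all $s\in[0,1]$ and all $z$ with $V(z)\le R$. It suffices to check this for $\eps=1$.

Each cell $[s+ih,s+(i+1)h]$ lies in one of $O(1/h)$ intervals $[jh,(j+2)h]$. The $p$-variation norm of $\bB$ on such an interval has the law of $h^H\pv{\bB}{[0,2]}$, and $\pv{\bB}{[0,2]}$ has all moments. By \eqref{gap} and a union bound, the failure of (b) is negligible.

For (c), first fix $(s,z,u)$ and grid points $t_1<t_2$. Each entry of $W_{t_1,t_2}(u)$ and $DW_{t_1,t_2}(u)$ is a finite sum of Wiener integrals $\int_{t_1}^{t_2}F(v)\,dB^i_{s+v}$. Here $F(v)$ is an entry of $g(\Phi_vz+u)$ or $Dg(\Phi_vz+u)$, so it is deterministic with $|F|\le C$ and $|F'|\le C/h$. By Lemma \ref{lem:var} and \eqref{gap}, the inequality in (c) with $\Lambda/2$ in place of $\Lambda$ fails with probability at most
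\begin{equation}\label{tail}
C\exp\big(-R^{2(\gamma'-\gamma)}/C\big).
\end{equation}

Next we vary the parameters. By (a) and Gronwall's lemma, $\|\Phi_vz-\Phi_v\bar z\|\le2\|z-\bar z\|$ for $v\le\tau$ and $\|z-\bar z\|\le\frac12$. Since $g\in C_b^3$, replacing $(z,u)$ by $(\bar z,\bar u)$ changes $F$ and $F'$ by at most $Ch^{-1}(\|z-\bar z\|+\|u-\bar u\|)$. Outside a negligible event, the $\frac H2$-H\"older seminorm of $B$ on $[0,2]$ is at most $R$. Integration by parts then shows that replacing $(s,z,u)$ by $(\bar s,\bar z,\bar u)$ changes each integral by at most
\[
CRh^{-1}\big(|s-\bar s|^{H/2}+\|z-\bar z\|+\|u-\bar u\|\big).
\]
Take a net of mesh $R^{-N}$ in $[0,1]\times\{V\le R\}\times\{\|u\|\le1\}$. For a large fixed $N$ and all large $R$, the resulting error in (c) is below $\frac12\Lambda h^{1/2}$. By (${\bf H}_V$), the number of net points and of pairs of grid points is polynomial in $R$. So \eqref{tail} and a union bound show that the failure of (c) is negligible.

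Let $R_0$ be the smallest power of two, above a large deterministic threshold, such that none of the exceptional events occurs for $R\ge R_0$. Then $\bP(R_0>R)$ decays faster than any power of $R$, and Lemma \ref{lem:track} gives \eqref{track}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fbm}]
If $b<1$, then $f$ is also of type $(2,1,k)$, and $\gamma(H,2,1)<1\le k$. So we may assume $b\ge1$. By \eqref{gammab} we can choose $\gamma'\in(\gamma,\min\{b,k\})$ and apply Proposition \ref{prop:track}. Put $\delta:=2^{-k-2}d_2$. We enlarge $R_0$ by a deterministic factor whenever necessary. In particular, we may assume that $\langle\nabla V,f\rangle\le-\frac{d_2}2V^k$ on $\{V\ge R_0/4\}$.

Consider a solution started at a time $t_0=s\in[0,1]$. As long as $t_i\le1$, put $v_i:=V(y_{t_i})$, let $R_i$ be the smallest power of two with $R_i\ge\max\{v_i,R_0\}$, and set $t_{i+1}:=t_i+\tau_{R_i}$. By \eqref{track},
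\begin{equation}\label{between}
V(y_t)\le\max\{v_i,R_0/4\}+L_V,\qquad\forall t\in[t_i,t_{i+1}].
\end{equation}
If $v_i<R_0/2$, this gives $v_{i+1}\le R_0$. If $v_i\ge R_0/2$, then $R_i\le2v_i$. In this case $V(\Phi_ty_{t_i})$ decreases at rate at least $2\delta v_i^k$ until it reaches $v_i/2$, and it stays at most $v_i/2$ afterwards. By \eqref{track}, and since $\gamma'<k$ and $R_0$ is large,
\[
v_{i+1}\le\max\Big\{\frac{v_i}2+L_V,\ v_i-\big(2\delta v_i^k-L_V(2v_i)^{\gamma'}\big)\tau_{R_i}\Big\}\le(1-\delta\tau_{R_i})v_i.
\]
By induction, $v_i\le\max\{e^{-\delta(t_i-s)}v_0,R_0\}$. Hence the $R_i$ are bounded, and finitely many steps cover $[s,1]$. For $t\in[t_i,t_{i+1}]$ we have $v_i(1-e^{-\delta(t-t_i)})\le\delta R_i^{1-b}\le\delta$. Together with \eqref{between}, this yields
\[
V(y_t)\le e^{-\delta(t-s)}V(y_s)+R_0+\delta+L_V.
\]
Thus \eqref{sublinear} holds with $\mu=0$ and $\Xi\le R_0+\delta+L_V$, and Proposition \ref{prop:attr} applies.
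\end{proof}

\begin{remark}
Dissipation is not needed for non-explosion. Suppose that \eqref{diss} is replaced by $\langle\nabla V,f\rangle\le d_1V$ and that $\gamma<1$. With $\gamma'<1$, the same steps satisfy $\max\{v_{i+1},R_0\}\le e^{C\tau_{R_i}}\max\{v_i,R_0\}$. So, almost surely, no solution explodes.
\end{remark}

\begin{example}[Lorenz system revisited]
For the drifts of Example \ref{ex:quad}, $\gamma=1-H+(\frac12-H)_+$, which is less than $1$ precisely when $H>\frac14$. Hence ({\bf A}) holds with moments for the Lorenz system, for every $H\in(\frac14,1)$ and every $g$ satisfying (${\bf H}_g$). There is no smallness or structural condition on $g$. More generally, let $f$ be a polynomial of degree $n\ge3$ that satisfies \eqref{classical} with $d_2>0$ and $V=(1+\|y\|^2)^{1/2}$. Then the same conclusion holds for $H>(n-2)/(n-1)$.
\end{example}

\section{Optimality of the criteria}

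In this section $\lesssim$ and $\asymp$ denote bounds up to deterministic positive constants.

\subsection{Noise-induced explosion}

\begin{theorem}\label{thm:sharp}
Let $H\in(0,1)$ and $b\le a\le b+1$, and suppose that $1\le\gamma<b$ for $\gamma=\gamma(H,a,b)$. There are a smooth drift $f$ on $\R^7$, of type $(a,b,\gamma)$ with $V(y)=(1+\|y\|^2)^{1/2}$, and a vector field $g\in C_b^\infty$ such that the following holds for \eqref{rde} driven by a scalar fractional Brownian motion.

(i) If $\gamma>1$, then almost surely some solution starting at time $0$ explodes in finite time.

(ii) If $\gamma=1$, then almost surely some solution satisfies $\|y_t\|\ge e^t$ for all $t\ge0$.

\noindent In both cases there is no global pullback attractor.
\end{theorem}

\begin{proof}
For $H\ge\frac12$ the value of $\gamma$ does not depend on $a$, so we may and do take $a=b$ in that case. Put $\nu:=a-b\in[0,1]$. The state is $y=(r,c,\zeta,w)\in\R\times\R\times\R^2\times\R^3$. The coordinate $c$ will be a clock, $\zeta$ a fast oscillator, and $w$ a chaotic variable that supplies signs. The noise will act only on $r$.

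{\bf Step 1: a flow that realizes every sequence of signs.} Choose smooth $2\pi$-periodic functions $\beta_0,\beta_1,\beta_2\ge0$. Modulo $2\pi$, they are supported in $(\frac\pi4,\frac{3\pi}4)$, $(\pi,\frac{3\pi}2)$ and $(\frac{3\pi}2,2\pi)$, respectively. We require $\max\beta_0=1$ and $\int_0^{2\pi}\beta_1=\int_0^{2\pi}\beta_2=1$. Choose $Q\in C_c^\infty(\R)$ with $Q(u)=6(u\mp2)$ for $\pm u\in[1,3]$, and consider
\begin{equation}\label{shear}
\frac{dw_1}{d\vartheta}=\beta_1(\vartheta)Q(w_2),\qquad\frac{dw_2}{d\vartheta}=\beta_2(\vartheta)Q(w_1).
\end{equation}
Given signs $(e_j)_{j\in\Z}$, the map $(u_j)\mapsto(2e_j+\frac16(u_{j+1}-u_{j-1}))$ is a contraction of $\prod_j[2e_j-1,2e_j+1]$ in the supremum norm. Its fixed point satisfies $u_{j+1}=u_{j-1}+Q(u_j)$. So \eqref{shear} has a solution with $(w_1,w_2)=(u_{2n},u_{2n+1})$ at $\vartheta=2\pi n$. This solution stays in $[-3,3]^2$, and $e_{2n}w_1\ge1$ for $\vartheta\in[2\pi n,2\pi n+\pi]$.

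Add the equation $dw_3/d\vartheta=-w_3^{-1}(w_1\,dw_1/d\vartheta+w_2\,dw_2/d\vartheta)$. Multiply the resulting field by a smooth cut-off that has compact support in $\{w_3>0\}$ and equals $1$ on $\{\|w\|=5,\ |w_1|,|w_2|\le3,\ w_3>0\}$. We obtain a smooth field $\Psi(\vartheta,w)$, periodic in $\vartheta$ and compactly supported in $w$, with $\langle w,\Psi\rangle=0$. For every sequence of signs $(\sigma_n)_{n\ge0}$, the equation $dw/d\vartheta=\Psi(\vartheta,w)$ has a solution with
\begin{equation}\label{signs}
\|w\|=5,\qquad\sigma_nw_1\ge1\quad\text{for }\vartheta\in[2\pi n,2\pi n+\pi].
\end{equation}

{\bf Step 2: the coefficients.} Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. With $\zeta^\perp:=(-\zeta_2,\zeta_1)$, define
\begin{align*}
\chi(y)&:=\chi_0(c)\,\chi_0\Big(\frac r{100c}\Big)\,\chi_0\Big(\frac{\|\zeta\|}{c^\nu}\Big)\,\chi_0\Big(\frac{c^\nu}{\|\zeta\|}\Big)\,\chi_0\Big(\frac{5c}{\|w\|}\Big),\\
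f_1(y)&:=\big(-r^\gamma,\ c^\gamma,\ \nu c^{\gamma-1}\zeta+c^b\zeta^\perp,\ c^b\,\Psi(\arg\zeta,w)\big),\\
f(y)&:=\chi(y)f_1(y)-(1-\chi(y))V(y)^{\gamma-1}y,\\
g(y)&:=K\chi_0(\|\zeta\|)\,\beta_0(\arg\zeta)\cos(\zeta_1)\,\big(\chi_0(w_1)-\chi_0(-w_1)\big)\,(1,0,\dots,0).
\end{align*}
The constant $K$ is chosen in Step 5. We set $\chi=0$ where $c\le\frac12$ or $\zeta=0$, and the last factor of $\chi$ is $1$ at $w=0$. Then $f$ is smooth and $g\in C_b^\infty$.

On the support of $\chi$ we have $c\ge\frac12$, $r\ge50c$, $\frac12c^\nu\le\|\zeta\|\le2c^\nu\le4c$ and $\|w\|\le10c$. There $V^2\le2r^2$ and
\[
\langle y,f_1\rangle\le-r^{\gamma+1}+17c^{\gamma+1}\le-\tfrac12r^{\gamma+1}.
\]
Hence $-\langle y,f(y)\rangle\gtrsim V(y)^{\gamma-1}\|y\|^2$ on all of $\R^7$, which gives \eqref{diss} with $k=\gamma$. On the same support,
\[
\|\nabla\chi\|\lesssim c^{-\nu},\qquad\|f_1\|\lesssim r^\gamma+c^a,\qquad\|Df_1\|\lesssim r^{\gamma-1}+c^b.
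\]
Since $\gamma<b$, it follows that $\|f\|\lesssim V^a$ and $\|Df\|\lesssim V^b$. So $f$ is of type $(a,b,\gamma)$.

Let $\dot c=c^\gamma$, $c(0)=1$, on its maximal interval $[0,T)$. Thus $T<\infty$ if $\gamma>1$, and $c(t)=e^t$ if $\gamma=1$. Let $\dot\vartheta=c^b$, $\vartheta(0)=0$, put $\zeta=c^\nu(\cos\vartheta,\sin\vartheta)$, and let $w=w(\vartheta(t))$ satisfy \eqref{signs}. Define $t_n$ by $\vartheta(t_n)=2\pi n$, and put $I_n:=[t_n,t_{n+1}]$, $c_n:=c(t_n)$. From $dc/d\vartheta=c^{\gamma-b}$ we get, for $n\ge1$,
\begin{equation}\label{scales}
c_n\asymp n^{1/(b-\gamma+1)},\qquad|I_n|\asymp c_n^{-b},\qquad c_{n+1}-c_n\asymp c_n^{\gamma-b}\to0.
\end{equation}
The field $g$ acts only on $r$ and does not depend on $r$, so $\phi_{t,s}(y)=y+g(y)(B_t-B_s)$. Also $\chi=1$ along our curve as long as $r\ge100c$. Therefore, as long as $r\ge100c$, the curve $(r,c,\zeta,w)$ solves \eqref{rde} provided that
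\begin{equation}\label{req}
dr=-r^\gamma dt+K\,dZ,\qquad dZ=\sigma_nF(t)\,dB_t\ \text{ on }I_n,
\end{equation}
where $F:=\beta_0(\vartheta)\cos P$ and $P:=c^\nu\cos\vartheta$. The function $F$ is deterministic, and the integral is a Riemann--Stieltjes integral. We choose $\sigma_n$ to be the sign of $Y_n:=\int_{I_n}F\,dB$. The increment of $Z$ over $I_n$ is then $|Y_n|$.

{\bf Step 3: the size of one push.} We claim that, for large $n$,
\begin{equation}\label{lower}
\Var Y_n\gtrsim c_n^{2\gamma-2b}.
\end{equation}
Put $F_n:=F{\bf 1}_{I_n}$. If $H\ge\frac12$, then $\nu=0$. So $F_n\ge0$, and $F_n\gtrsim1$ on an interval of length $\asymp|I_n|$. By \eqref{wiener}, $\Var Y_n\gtrsim|I_n|^{2H}$, which is \eqref{lower}.

Let $H<\frac12$. Where $t\in I_n$ and $\vartheta\in(\frac\pi4,\frac{3\pi}4)$ modulo $2\pi$, we have $|\dot P|\asymp c_n^a$ and $|\ddot P|\lesssim c_n^{a+b}$. Integration by parts gives $|\int_JF_n|\lesssim c_n^{-a}$ for every interval $J$. Moreover $\int F_n^2\gtrsim|I_n|$. This is clear for $\nu=0$, and for $\nu>0$ it follows from the same integration by parts applied to $\cos2P$. Cut $\R$ into intervals $J$ of length $l=Nc_n^{-a}$. By \eqref{wiener},
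\[
\Var Y_n\gtrsim l^{2H-2}\sum_J\int_J\int_J|F_n(v)-F_n(v')|^2\,dv\,dv'=2l^{2H-1}\Big(\int F_n^2-\frac1l\sum_J\Big(\int_JF_n\Big)^2\Big).
\]
The subtracted term is $\lesssim N^{-1}\int|F_n|\le N^{-1}|I_n|$. Fixing $N$ large, we get $\Var Y_n\gtrsim c_n^{a(1-2H)-b}$. This is \eqref{lower}, since $2\gamma=b+(1-2H)a$.

{\bf Step 4: the pushes add up.} We claim that there are a constant $c_\circ>0$ and an almost surely finite random variable $D$ such that
\begin{equation}\label{push}
Z_t-Z_s\ge c_\circ\big(c(t)-c(s)\big)-D,\qquad\forall\,0\le s\le t<T.
\end{equation}
Let $S_j:=\sum|Y_n|$, where the sum is over all $n$ with $c_n\in[j,j+1)$. By \eqref{scales} and \eqref{lower}, $\E|Y_n|\gtrsim c_{n+1}-c_n$. So $\E S_j\ge2c_\circ$ for large $j$ and some $c_\circ>0$.

The variable $S_j$ is the maximum of the Gaussian variables $\sum\pm Y_n$ over all deterministic choices of signs. Each of these is a Wiener integral over an interval of length $\asymp j^{-\gamma}$. Its integrand is $C^1$, because $F$ vanishes near each $t_n$; it is bounded by $1$, and its derivative is $\lesssim j^a$. By Lemma \ref{lem:var}, the variances are $\lesssim j^{\gamma-b}$ if $H\le\frac12$, and $\lesssim j^{-2H\gamma}$ if $H>\frac12$. Both bounds are negative powers of $j$. By \eqref{conc} and the Borel--Cantelli lemma, almost surely $S_j\ge c_\circ$ for all large $j$.

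It remains to bound the integrals over parts of one $I_n$. There are $O(c_n^\nu)$ points $t\in I_n$ of the form $t_n+ic_n^{-a}$, $i\ge1$. At these points, $\int_{t_n}^tF\,dB$ has variance $\lesssim c_n^{2\gamma-2b}$ by Lemma \ref{lem:var}. Between neighbouring points the integral varies by at most a constant times the oscillation of $B$ on $I_n$, by integration by parts. That oscillation has the law of $|I_n|^H\operatorname{osc}_{[0,1]}B$. By \eqref{scales}, Gaussian tails and the Borel--Cantelli lemma, $\sup_{t\in I_n}|\int_{t_n}^tF\,dB|\to0$ almost surely. Since $[s,t]$ contains at least $c(t)-c(s)-O(1)$ of the blocks that define the $S_j$, this proves \eqref{push}.

{\bf Step 5: conclusion.} Put $K:=(200^\gamma+200)/c_\circ$, and solve \eqref{req} from time $t_n$ with $r=200c_n$. Suppose that $r$ first meets $100c$ at a time $t<T$, and let $s<t$ be the last time at which $r=200c$. On $[s,t]$ we have $r^\gamma\le200^\gamma\dot c$. By \eqref{push},
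\[
100c(t)=r_t\ge200c(s)+(Kc_\circ-200^\gamma)\big(c(t)-c(s)\big)-KD=200c(t)-KD.
\]
This is impossible if $KD<100c_n$. On that event we have therefore found a solution of \eqref{rde} on $[t_n,T)$ with $\|y_t\|\ge c(t)$ and $\|y_{t_n}\|\lesssim c_n$. The increments of $B$ are stationary. So with probability at least $\bP(KD<100c_n)$ there is a solution starting at time $0$, with $\|y_0\|\lesssim c_n$ and $\|y_t\|\ge c(t_n+t)$. Letting $n\to\infty$ proves (i) and (ii).

In case (i) the equation does not generate a global random dynamical system. In case (ii), suppose that it generates one with a pullback attractor $\cA$. For any ball $\mathcal D$, the variable $|\varphi(t,\omega)\mathcal D|$ has the law of $|\varphi(t,\theta_{-t}\omega)\mathcal D|$, whose upper limit as $t\to\infty$ is at most $|\cA(\omega)|$. Hence $\bP(|\varphi(t,\cdot)\mathcal D|\ge e^t)\to0$. But for a large ball we have just shown that this probability is at least $\frac12$ for all $t$.
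\end{proof}

\begin{corollary}\label{cor:iff}
Let $H\in(\frac14,1)$, $0\le b\le a\le b+1$ and $k\ge1$. The following are equivalent.

(i) $\gamma(H,a,b)<k$.

(ii) In all dimensions, for every drift of type $(a,b,k)$ and every $g\in C_b^\infty$, equation \eqref{rde} driven by a fractional Brownian motion with Hurst index $H$ generates a random dynamical system with a global pullback attractor.
\end{corollary}

\begin{proof}
Theorem \ref{thm:fbm} shows that (i) implies (ii). If $\gamma\ge k$, then $1\le\gamma<b$ by \eqref{gammab}. The drift of Theorem \ref{thm:sharp} is then of type $(a,b,k)$, and (ii) fails.
\end{proof}

This is a statement about the whole class. An individual drift can do better than its type, as the FitzHugh--Nagumo system does \cite[Theorem 8]{DJ}.

\begin{corollary}\label{cor:kappa}
If $\kappa(p-1)>1$, there are a smooth drift with a strong Lyapunov function of order $\kappa$ and positive rate, a coefficient $g\in C_b^\infty$ and a $p$-rough path for which a solution of \eqref{rde} explodes.
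\end{corollary}

\begin{proof}
Take $a=b=1+\kappa$. Since $(1-1/p)b>1$, there is $H\in(1/p,1)$ with $\gamma=(1-H)b>1$. Apply Theorem \ref{thm:sharp}(i) and Theorem \ref{thm:order}.
\end{proof}

\subsection{The Lorenz system has no strong Lyapunov function}

By Example \ref{ex:quad} and Theorem \ref{thm:pathwise}, the Lorenz system has global solutions for every $p$-rough path with $p\le2$. This is the exact range.

\begin{theorem}\label{thm:lorenz}
Let $f$ be the Lorenz drift \eqref{lorenz}. For every $p\in(2,3)$ there are $g\in C_b^\infty(\R^3,\R^{3\times2})$ and a geometric $p$-rough path for which a solution of \eqref{rde} explodes in finite time. Consequently, $f$ has no strong Lyapunov function of order $\kappa<1$, whatever the rate. In particular, it has none in the sense of \cite{DJ}.
\end{theorem}

\begin{proof}
Write $f(y)=Ay+y_1(0,-y_3,y_2)$ with a matrix $A$. Fix $\alpha\in(1/p,\frac12)$ and put $q:=1/(1+2\alpha)\in(\frac12,1)$, so that $q-1=-2q\alpha$. For $s\ge s_0$, with $s_0$ large, define
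\[
\vartheta(s):=\frac{s^{1-q}}{1-q},\qquad Y(s):=s^q\big(1,\cos\vartheta(s),\sin\vartheta(s)\big),\qquad t(s):=\int_{s_0}^su^{-2q}\,du.
\]
Then $T:=t(\infty)<\infty$. The quadratic part of $f$ accounts exactly for the rotation of $Y$, and so
\[
e(s):=Y'(s)-s^{-2q}f(Y(s))=s^{q-1}\big(qI-s^{1-2q}A\big)\big(1,\cos\vartheta(s),\sin\vartheta(s)\big)^{\rm T}.
\]

{\bf Step 1: the path.} Let $X(s):=s^{q-1}(\sin s,\sin2s)$. Put $x_{t(s)}:=X(s)$, and $x_t:=0$ for $t\ge T$. On $[0,T)$, lift $x$ by its iterated Riemann integrals. For $s<s'$, put $\Delta:=s^{q-1}\min\{1,s'-s\}$. Then $\|X(s')-X(s)\|\lesssim\Delta$, and we claim that the second iterated integral over $[s,s']$ is $\lesssim\Delta^2$.

For $s'-s\le1$ this follows from the length of the curve. For $s'-s>1$, it suffices to bound the area term
\[
\int_s^{s'}(X^1dX^2-X^2dX^1)=\int_s^{s'}u^{2q-2}\big(2\sin u\cos2u-\sin2u\cos u\big)\,du.
\]
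The trigonometric polynomial is odd and so has mean zero. Integration by parts gives the bound $O(s^{2q-2})$, which proves the claim.

On the other hand $t(s')-t(s)\gtrsim s^{-2q}\min\{1,s'-s\}$, so $\Delta\lesssim(t(s')-t(s))^\alpha$. The lift is therefore uniformly $\alpha$-H\"older on $[0,T)$. It extends by continuity to $T$, and as a constant beyond $T$. The extension is weakly geometric and $\alpha$-H\"older, hence a geometric $p$-rough path.

{\bf Step 2: the coefficient.} We have $s^{1-q}X'(s)=(\cos s,2\cos2s)+O(1/s)$, and $(\cos s,2\cos2s)$ never vanishes. Hence the $3\times2$ matrix $G(s):=e(s)X'(s)^{\rm T}/\|X'(s)\|^2$ is bounded together with all its derivatives for large $s$, and $GX'=e$. Cut $G$ off smoothly, so that it is unchanged for $s\ge s_0$ and vanishes for $s\le s_0-1$.

Let $S(\vartheta)$ be the inverse function of $\vartheta(s)$. The projection of $Y$ to the $(y_2,y_3)$-plane is the spiral with polar radius $\mathcal R(\vartheta):=S(\vartheta)^q$. This radius is a multiple of $\vartheta^{q/(1-q)}$ with $q/(1-q)>1$, so the distance between successive turns tends to infinity. Let $r:=\|(y_2,y_3)\|$. On the strip $|r-\mathcal R(\vartheta)|<1$, with $\vartheta$ large, the angle $\vartheta$ is therefore a single-valued smooth function of $y$, with $D^j\vartheta=O(r^{-j})$. All derivatives of $S$ and $\mathcal R$ of order at least one are $O(\mathcal R)$. By the chain rule, all derivatives of $S(\vartheta(y))$ and $r-\mathcal R(\vartheta(y))$ of order at least one are bounded on the strip. Take $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and set
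\[
g(y):=\chi\big(r-\mathcal R(\vartheta)\big)\,G(S(\vartheta))
\]
on the strip, and $g:=0$ elsewhere. Then $g\in C_b^\infty$ and $g(Y(s))=G(s)$ for $s\ge s_0$.

Thus $y_{t(s)}:=Y(s)$ solves \eqref{rde} on $[0,T)$, and $\|y_t\|\to\infty$ as $t\to T$. Finally, suppose that $f$ had a strong Lyapunov function of order $\kappa<1$. Choosing $p\in(2,3)$ with $\kappa(p-1)\le1$, we would contradict Theorem \ref{thm:pathwise}(i).
\end{proof}

\section{Appendix}

\subsection{Rough paths and the random setting}\label{app:rough}

A $p$-rough path $\bx=(x,\bx^{(2)},\dots,\bx^{(\lfloor p\rfloor)})$ is understood to be geometric \cite{FV}. For $p<3$ the facts below also hold in the non-geometric setting of \cite{Duc22,DJ}, and so does Theorem \ref{thm:pathwise}. We use the homogeneous norm
\[
\pv{\bx}{[s,t]}^p:=\sum_{j=1}^{\lfloor p\rfloor}\ \sup_\Pi\sum_{[u,v]\in\Pi}\|\bx^{(j)}_{u,v}\|^{p/j},
\]
where $\Pi$ runs over the finite partitions of $[s,t]$ and $\bx^{(1)}_{u,v}=x_v-x_u$. This expression is continuous and superadditive in $[s,t]$. Under (${\bf H}_f$) and (${\bf H}_g$) we use three standard facts; see \cite[Chapters 10--12]{FV} and \cite{RS,Duc22}.

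\begin{itemize}
\item Equation \eqref{rde} has a unique maximal solution from every initial time and value. Its lifetime is finite only if it is unbounded. On compact subintervals of its lifetime, it depends continuously on the initial value and on $\bx$, and hence on $\eps$ in \eqref{family}.
\item The equation without drift generates a flow $\phi_{t,s}$ of $C^1$ diffeomorphisms, and $y$ solves \eqref{rde} if and only if $z_t=\phi_{t,s}^{-1}(y_t)$ solves \eqref{DS}.
\item There is $C_0\ge1$, depending only on $p,d,m$ and an upper bound for $C_g$, with the following property. If $\pv{\bx}{[s,t]}\le\varrho\le1/C_0$ and $G(z):=g(z)(x_t-x_s)$, then for all $z$,
\begin{align}
\|\phi_{t,s}(z)-z\|+\|[D\phi_{t,s}(z)]^{-1}-I\|&\le C_0\varrho,\label{euler1}\\
\|\phi_{t,s}(z)-z-G(z)\|+\|[D\phi_{t,s}(z)]^{-1}-I+DG(z)\|&\le C_0\varrho^2.\label{euler2}
\end{align}
These are the Euler estimates for the system $(\phi,D\phi)$, truncated after the first level, combined with a Neumann series.
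\end{itemize}

We take $\Omega$ to be the space of $p$-rough paths on $\R$, with the topology of local $p$-variation convergence and its Borel $\sigma$-algebra. The shift is $(\theta_t\bx)_{u,v}=\bx_{t+u,t+v}$. Stationarity of the increments means that the law $\bP$ of the noise is $\theta$-invariant \cite{BRS}; ergodicity is not needed. Random dynamical systems are considered in forward time. A random set $\mathcal D$ is \emph{tempered} if $t^{-1}\log^+|\mathcal D(\theta_{-t}\omega)|\to0$ as $t\to\infty$. A \emph{global pullback attractor} is a tempered compact random set $\cA$ such that $\varphi(t,\omega)\cA(\omega)=\cA(\theta_t\omega)$ for $t\ge0$ and
\[
\lim_{t\to\infty}d_H\big(\varphi(t,\theta_{-t}\omega)\mathcal D(\theta_{-t}\omega)\,|\,\cA(\omega)\big)=0
\]
for every tempered $\mathcal D$. If a continuous random dynamical system has a tempered compact set that absorbs all tempered sets in the pullback sense, then it has such an attractor inside that set \cite{CF,FS}.

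\subsection{Gaussian estimates}\label{app:proofs}

For $H>\frac14$ and $p>1/H$, the fractional Brownian motion has a canonical lift $\bB$. This lift is self-similar, has stationary increments, and its $p$-variation norm has moments of all orders; see \cite{CQ} and \cite[Chapter 15]{FV}. A scalar fractional Brownian motion has a canonical lift for every $H\in(0,1)$.

For scalar $B$ and a compactly supported, piecewise $C^1$ function $F$, the standard formulas for the Wiener integral read
\begin{equation}\label{wiener}
\Var\int F\,dB=
\begin{cases}
H(2H-1)\iint_{\R^2}F(v)F(v')|v-v'|^{2H-2}\,dv\,dv',&H>\frac12,\\[2pt]
\int_\R F(v)^2\,dv,&H=\frac12,\\[2pt]
\frac12H(1-2H)\iint_{\R^2}|F(v)-F(v')|^2|v-v'|^{2H-2}\,dv\,dv',&H<\frac12.
\end{cases}
\end{equation}
If $S$ is the maximum of finitely many jointly Gaussian centred variables with variances at most $v$, then Gaussian concentration \cite[Section 7.1]{Led} gives
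\begin{equation}\label{conc}
\bP(S\le\E S-r)\le e^{-r^2/(2v)},\qquad\forall r>0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Extend $F$ by zero. For $H\ge\frac12$, \eqref{wiener} shows that the variance is at most that of $\int_JdB$, namely $|J|^{2H}$. For $H<\frac12$, use
\[
\int_\R|F(v+r)-F(v)|^2\,dv\le\min\big\{4|J|,\ |J|r^2h^{-2}+2|r|\big\}.
\]
Integrate against $|r|^{2H-2}\,dr$, with the second bound for $|r|\le h$ and the first for $|r|>h$. The result is at most $C(|J|h^{2H-1}+h^{2H})\le2C|J|h^{2H-1}$.
\end{proof}

\end{document}
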